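\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\barotimes}{\mathbin{\bar{\otimes}}}
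\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Cor}{Corr}
\DeclareMathOperator{\KK}{KK}

\begin{document}
\title{Reconstruction of locally compact quantum groups from their categories of coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what a regular locally compact quantum group has in common with any other one whose 1-category of coactions and isomorphism classes of equivariant correspondences is equivalent to its own, compatibly with the forgetful functors.
Such an equivalence exists if and only if the two quantum groups are twists of each other, that is, comonoidally W*-Morita equivalent.
If the equivalence moreover preserves the object $\C$, the quantum groups are isomorphic.
The equivalence is not assumed to be linear or continuous, or to act on intertwiners.
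In particular, every locally compact group can be recovered from this category.
Equivariant Kasparov categories behave very differently: for a simply connected compact Lie group, the Kasparov category with its forgetful functor remembers the rank and nothing else.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Tannaka--Krein duality recovers a compact group from its unitary representations.
It was extended to locally compact groups by Tatsuuma~\cite{Tat} and to compact quantum groups by Woronowicz~\cite{Wor}.
In these theorems the intertwiners between representations are an essential part of the data.

One can also try to recover a quantum group from its coactions on C*-algebras.
Meyer--Roy--Woronowicz~\cite[Theorem~6.1]{MRW} did this for the category whose morphisms are equivariant $*$-homomorphisms.
They showed that the functors which do not change the underlying C*-algebras are exactly the restrictions along homomorphisms of quantum groups.
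For induction, imprimitivity and the Baum--Connes conjecture, however, the natural categories are different ones.
They are the 1-category $\Cor^G$ of isomorphism classes of equivariant correspondences and the Kasparov category $\KK^G$.
Kitamura~\cite{Kit} considered the reconstruction problem for these two categories, equipped with their forgetful functors.
Using his theory of induced coactions, he found non-isomorphic finite quantum groups which neither category can tell apart~\cite[Corollary~7.5]{Kit}.
This leaves the question of what the two categories do remember.

There is a general source of equivalences.
Twisting the comultiplication by a unitary $2$-cocycle, or more generally by a Galois co-object, produces a new locally compact quantum group by De~Commer~\cite{DC1,DC2}.
On the dual side this operation is monoidal equivalence~\cite{BRV}.
Monoidally equivalent quantum groups have equivalent categories of coactions and Morita equivalent crossed products.
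For compact quantum groups see De~Rijdt--Vander~Vennet~\cite{DRV} and Voigt~\cite{Voi}, and for regular ones see Baaj--Crespo~\cite{BC}.
A version for tensor categories is given by Arano--Kitamura--Kubota~\cite{AKK}.

In this paper we solve the reconstruction problem for $\Cor^G$ by showing that twisting is the only ambiguity.
For regular locally compact quantum groups $G$ and $H$, we prove that
\emph{there is an equivalence $\Cor^G\simeq\Cor^H$ compatible with the forgetful functors if and only if $G$ and $H$ are twists of each other} (Theorem~\ref{thm:main}).
We also identify the piece of information that is missing.
\emph{If the equivalence sends the trivial algebra $\C$ to $\C$, then $G$ and $H$ are isomorphic} (Theorem~\ref{thm:pointed}).
Thus the 1-category $\Cor^G$, its forgetful functor and one distinguished object form a complete invariant of $G$.
For locally compact groups the distinguished object is not needed.
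The ``if'' part of Theorem~\ref{thm:main} is essentially contained in the works just mentioned, and our contribution is the converse.

The difficulty is that the morphisms of $\Cor^G$ are only isomorphism classes.
A functor need not act on intertwiners, and the isomorphisms expressing its properties need not satisfy any coherence condition.
Yet the twist class of $G$ involves an associativity constraint, which is made of intertwiners.
We get around this in two steps.
First we show that a natural endomorphism of the identity functor of the non-equivariant category is trivial on purely infinite simple algebras (Theorem~\ref{thm:center}).
The proof uses the field of all GNS representations together with excision~\cite{AAP}, in the spirit of Kishimoto's work on outer automorphisms~\cite{Kis}.
It follows that the correspondence $L^2(G)\otimes A$ satisfies an analogue of Fell's absorption principle, and so it is preserved up to multiplicity by every equivalence.
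Second, we construct one simple algebra on which both $G$ and $H$ coact minimally.
The intertwiners then reappear as bimodule maps over this algebra.
The idea of reading a tensor category off a minimal action is classical, see~\cite{DR,Vae2}.
Our models are Toeplitz algebras of the kind studied by Pimsner~\cite{Pim} and Kumjian~\cite{Kum}, and Kitamura~\cite{Kit2} has used related algebras to construct actions of tensor categories.

For Kasparov categories the answer is of another kind.
We show that \emph{two simply connected compact Lie groups have equivalent Kasparov categories, compatibly with the forgetful functors, if and only if they have the same rank} (Theorem~\ref{thm:kk}).
For instance, $E_8$ cannot be distinguished from $SU(2)^8$ in this way.
The equivalence is given by a Koszul complex used as a kernel, as in derived Morita theory~\cite{SS}, and the proof relies on the Baum--Connes theorem for coactions of Meyer--Nest~\cite{MN2}.
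We do not classify the categories $\KK^G$ for general $G$.
As in~\cite{Kit}, we consider categories of coactions only for regular quantum groups.

The paper is arranged as follows.
Section~\ref{sec:pre} fixes the notation.
In Section~\ref{sec:natural} we study natural endomorphisms of the forgetful functor, and in Section~\ref{sec:minimal} we construct minimal coactions.
The reconstruction theorems are proved in Section~\ref{sec:main}.
Section~\ref{sec:kk} treats Kasparov categories and is independent of Sections~\ref{sec:natural}--\ref{sec:main}.
Appendix~\ref{sec:appendix} contains a direct construction of the equivalence associated with a twist.

\section{Preliminaries}\label{sec:pre}

We use the conventions of~\cite[Section~2]{Kit}.
The closed linear span of a set $Y$ is denoted by $[Y]$.
The symbols $\otimes$ and $\barotimes$ stand for the spatial and the von Neumann algebraic tensor product, and we use leg numbering.
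The left action on a correspondence is always non-degenerate.
As usual, we avoid set-theoretic issues by working in a fixed universe.

\subsection{Quantum groups and coactions}

Let $G=(L^\infty(G),\Delta_G)$ be a locally compact quantum group~\cite{KV} with reduced C*-algebra $C^r_0(G)$.
Its multiplicative unitaries $W=W^G$ and $V=V^G$ satisfy
\[
\Delta_G(m)=W^*(1\otimes m)W=V(m\otimes 1)V^*,\qquad
(\Delta_G\otimes\id)W=W_{13}W_{23},\qquad
(\id\otimes\Delta_G)V=V_{12}V_{13},
\]
and the slices $(\id\otimes\omega)(W)$ generate $L^\infty(G)$.
From now on all quantum groups are assumed to be \emph{regular}~\cite{BS2}.
This covers locally compact groups and compact or discrete quantum groups.
Regularity gives
\begin{equation}\label{eq:regV}
\bigl[(\K(L^2(G))\otimes 1)V(1\otimes C^r_0(G))\bigr]=\K(L^2(G))\otimes C^r_0(G).
\end{equation}

A \emph{$G$-C*-algebra} is a C*-algebra $A$ with an injective non-degenerate $*$-homomorphism $\alpha:A\to\M(C^r_0(G)\otimes A)$ such that $(\id\otimes\alpha)\alpha=(\Delta_G\otimes\id)\alpha$ and $[(C^r_0(G)\otimes1)\alpha(A)]=C^r_0(G)\otimes A$.
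For unital $A$ we put $A^G:=\{a\in A\mid \alpha(a)=1\otimes a\}$.
We write $B_\triv$ for a C*-algebra $B$ with the trivial coaction.

For equivariant Hilbert modules and correspondences we refer to~\cite{BS1}.
By regularity, a coaction on a Hilbert module $\E$ over a $G$-C*-algebra $B$ is automatically continuous, and it makes $\K(\E)$ and $\K(\E\oplus B)$ into $G$-C*-algebras~\cite[Remark~12.5]{Vae1}.
A coaction on a Hilbert space $\HC$ has the form $\xi\mapsto v(1\otimes\xi)$ for a unitary $v\in L^\infty(G)\barotimes\B(\HC)$ with $(\Delta_G\otimes\id)v=v_{23}v_{13}$.
We call such a $v$ a \emph{representation} of $G$.
It belongs to $\M(C^r_0(G)\otimes\K(\HC))$, and continuity says that
\begin{equation}\label{eq:regrep}
\bigl[(C^r_0(G)\otimes 1)v(1\otimes\K(\HC))\bigr]=C^r_0(G)\otimes\K(\HC).
\end{equation}
Both $W^*$ and $V_{21}^*$ are representations on $L^2(G)$.

\subsection{Categories of coactions}

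Following~\cite[Definition~6.1]{Kit}, let $\Cor^G$ be the category of $G$-C*-algebras whose morphisms $A\to B$ are the isomorphism classes of equivariant $(A,B)$-correspondences.
Composition is the inner tensor product.
We write $\Cor$ when $G$ is trivial, and $\UU_G:\Cor^G\to\Cor$ for the forgetful functor.
The isomorphisms of $\Cor$ are the classes of imprimitivity bimodules~\cite[Chapter~2]{EKQR}, and equivariant imprimitivity bimodules are isomorphisms of $\Cor^G$.

\begin{defn}
An \emph{equivalence over $\Cor$} is an equivalence of categories $\Phi:\Cor^G\to\Cor^H$ together with a natural isomorphism $\eta:\UU_H\Phi\to\UU_G$.
Equivalences $\KK^G\to\KK^H$ \emph{over $\KK$} are defined in the same way.
\end{defn}

We need to distinguish the monoid $\Cor(A,A)$ from the C*-tensor category $\Bim(A)$.
The objects of $\Bim(A)$ are the $(A,A)$-correspondences and its morphisms are the adjointable bimodule maps.
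Conjugation by an $(A',A)$-imprimitivity bimodule is a unitary tensor equivalence $\Bim(A')\to\Bim(A)$.

\subsection{Twists}

The following notion is called comonoidal W*-Morita equivalence in~\cite{DC2}.

\begin{defn}\label{def:twist}
We say that $G$ and $H$ are \emph{twists} of each other if there are
\begin{itemize}
\item a von Neumann algebra $Q$ with projections $e_G+e_H=1$, both of central support $1$, such that $e_GQe_G=L^\infty(G)$ and $e_HQe_H=L^\infty(H)$, and
\item a normal coassociative $*$-homomorphism $\Delta:Q\to Q\barotimes Q$, not unital, which restricts to $\Delta_G$ and $\Delta_H$ on these corners.
\end{itemize}
\end{defn}

For example, $G$ and $H$ are twists of each other if $L^\infty(H)=L^\infty(G)$ and $\Delta_H=\Omega\Delta_G(-)\Omega^*$ for a unitary $2$-cocycle $\Omega$.

Let $\RC(G)$ be the W*-category of normal unital representations $x:L^\infty(G)\to\B(\HC_x)$, with the tensor product $x\otimes y:=(x\barotimes y)\Delta_G$.
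It need not have a unit object, so tensor functors are not subject to a unit axiom.
Every object of $\RC(G)$ is contained in a multiple of the standard representation $\lambda_G$ on $L^2(G)$.
The next lemma is standard, compare~\cite[Section~2]{DC2}.

\begin{lem}\label{lem:linking}
If there is a unitary tensor equivalence $F:\RC(G)\to\RC(H)$, then $G$ and $H$ are twists of each other.
\end{lem}

\begin{proof}
Being fully faithful, $F$ is normal on morphism spaces.
Let $Q$ be the algebra of bounded natural endomorphisms of the functor $\omega(x):=\HC_x\oplus\HC_{F(x)}$, and let $e_G,e_H$ be the projections onto the two summands.
Evaluation at $\lambda_G$ identifies $Q$ with the commutant of $\End(\lambda_G)$ on $\omega(\lambda_G)$.
Since $F$ is an equivalence, the two corners are $L^\infty(G)$ and $L^\infty(H)$.
Since $\End(\lambda_G)$ acts faithfully on each summand, $e_G$ and $e_H$ have central support $1$.

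The tensor structure of $F$ gives natural isometries $I_{x,y}:\omega(x\otimes y)\to\omega(x)\otimes\omega(y)$.
For $t\in Q$, the operators $I_{x,y}t_{x\otimes y}I_{x,y}^*$ are natural in $x$ and $y$, so they define an element $\Delta(t)\in Q\barotimes Q$.
The map $\Delta$ is a normal $*$-homomorphism that restricts to $\Delta_G$ and $\Delta_H$.
It is coassociative by the associativity axiom for $F$.
\end{proof}

\section{Natural endomorphisms of the forgetful functor}\label{sec:natural}

A natural endomorphism $\tau$ of $\UU_G$ assigns to each $G$-C*-algebra $A$ an $(A,A)$-correspondence $\tau_A$, up to isomorphism, in such a way that
\[
\tau_A\otimes_A\E\cong\E\otimes_B\tau_B
\]
for every equivariant $(A,B)$-correspondence $\E$.
These isomorphisms are only required to exist.
An equivalence over $\Cor$ identifies the natural endomorphisms of $\UU_G$ with those of $\UU_H$.

\subsection{The regular correspondence}

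For a $G$-C*-algebra $(A,\alpha)$ and $x\in\RC(G)$, let $\rho^x_A$ be the Hilbert module $\HC_x\otimes A$ with the left action $(x\otimes\id)\alpha$.
When $x=\lambda_G$ we write $\rho^G_A$.

\begin{lem}\label{lem:regular}
Let $(A,\alpha)$ and $(B,\beta)$ be $G$-C*-algebras.
\begin{enumerate}
\item The assignment $x\mapsto\rho^x_A$, $T\mapsto T\otimes1$ is a unitary tensor functor $\RC(G)\to\Bim(A)$.
\item For an equivariant $(A,B)$-correspondence $\E$ there are isomorphisms $\E\otimes_B\rho^x_B\cong\rho^x_A\otimes_A\E$, natural in $x$.
In particular, $\rho^G$ is a natural endomorphism of $\UU_G$.
\item The correspondence $\rho^G_A$ underlies a morphism $A\to A_\triv$ and also a morphism $A_\triv\to A$ of $\Cor^G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Hilbert module $\rho^x_A\otimes_A\rho^y_A$ is $\HC_x\otimes\HC_y\otimes A$, with the left action $(x\otimes y\otimes\id)(\id\otimes\alpha)\alpha$.
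By the coaction identity this is $\rho^{x\otimes y}_A$.

(2) If $\kappa$ is the coaction on $\E$, then $\xi\otimes\zeta\mapsto(x\otimes\id)(\kappa(\xi))\zeta$ is a unitary bimodule map from $\E\otimes_B(\HC_x\otimes B)$ onto $\HC_x\otimes\E$.

(3) Regard $L^2(G)\otimes A$ as an equivariant Hilbert $A_\triv$-module by means of the representation $W^*$.
The coaction on adjointable operators is $T\mapsto W_{12}^*T_{23}W_{12}$, and it sends $\alpha(a)$ to $(\id\otimes\alpha)\alpha(a)$.
This gives the first morphism.

Next, regard $L^2(G)\otimes A$ as an equivariant Hilbert $A$-module by means of $V_{21}^*$ and $\alpha$.
Now the coaction on operators is $T\mapsto V_{21}^*(\id\otimes\alpha)(T)_{213}V_{21}$.
Since $(\id\otimes\alpha)\alpha(a)=V_{12}\alpha(a)_{13}V_{12}^*$, every $\alpha(a)$ is invariant.
This gives the second morphism.
\end{proof}

\subsection{The case of the trivial group}

Each Hilbert space $\V$ defines a natural endomorphism $B\mapsto\V\otimes B$ of the identity functor of $\Cor$.
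We show that on purely infinite simple algebras there are no others.

\begin{thm}\label{thm:center}
Let $\tau$ be a natural endomorphism of the identity functor of $\Cor$, and let $\V$ be the Hilbert space $\tau_\C$.
Then $\tau_B\cong\V\otimes B$ as $(B,B)$-correspondences for every unital purely infinite simple C*-algebra $B$.
\end{thm}

We will use two properties of such a $B$.
First, for non-zero projections $p,q\in B$ there is $v\in B$ with $v^*v=p$ and $vv^*\le q$.
Second, $B$ has real rank zero~\cite{Zha,BP}, so its pure states are excised by projections~\cite[Proposition~2.2]{AAP}.
That is, if $\phi$ is a pure state and $p_0$ is a projection with $\phi(p_0)=1$, there is a net of projections $p_i\le p_0$ such that
\[
\phi(p_i)=1\quad\text{and}\quad\|p_ibp_i-\phi(b)p_i\|\to0\quad\text{for all }b\in B.
\]
In the GNS representation $(\HC_\phi,\Omega_\phi)$, the $p_i$ converge strongly to the projection onto $\C\Omega_\phi$.
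Moreover, for large $i$, all states $\psi$ with $\psi(p_i)=1$ lie in any given weak* neighborhood of $\phi$.

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Let $S$ be the state space of $B$.
Naturality for the unital map $\C\to C(S)$ shows that $\tau_{C(S)}\cong\V\otimes C(S)$ as a Hilbert module.
Naturality for the evaluation at $\psi\in S$ shows that $f\in C(S)$ acts from the left on the fiber at $\psi$ by the scalar $f(\psi)$.
Hence $\tau_{C(S)}\cong\V\otimes C(S)$ as a correspondence.

Let $\G$ be the $(B,C(S))$-correspondence generated by a vector $\Omega$ with $\bra\Omega,b\Omega\ket(\psi)=\psi(b)$.
Its fiber at $\psi$ is $(\HC_\psi,\Omega_\psi)$.
Put $\E:=\tau_B$.
Naturality for $\G$ gives a unitary bimodule map
\[
w:\E\otimes_B\G\to\V\otimes\G .
\]
For $\xi\in\E$ we put $\hat\xi:=w(\xi\otimes\Omega)$ and write $\hat\xi(\psi)\in\V\otimes\HC_\psi$ for its value at $\psi$.
For each $\psi$ these values are dense in $\V\otimes\HC_\psi$, and
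\begin{equation}\label{eq:coefficient}
\psi(\bra\xi,b\xi\ket)=\bra\hat\xi(\psi),(1\otimes b)\hat\xi(\psi)\ket\qquad(b\in B).
\end{equation}
For a projection $p\in B$ and $\zeta\in p\E p$ we put
\[
d_p(\zeta):=\sup\{\|b\zeta-\zeta b\|\mid b\in pBp,\ \|b\|\le1\}.
\]

\emph{Step 1: almost central vectors in corners.}
Let $\xi\in\E$ and $\varepsilon>0$.
Let $\phi$ be a pure state and $p_0$ a projection with $\phi(p_0)=1$.
Let $k\otimes\Omega_\phi$ be the orthogonal projection of $\hat\xi(\phi)$ onto $\V\otimes\Omega_\phi$.
We claim that there is a projection $p\le p_0$ with $\phi(p)=1$ such that $\zeta:=p\xi p$ satisfies
\[
d_p(\zeta)\le\varepsilon\quad\text{and}\quad\|\hat\zeta(\phi)-k\otimes\Omega_\phi\|\le\varepsilon .
\]

Take $0<\delta\le\varepsilon$ such that $\delta':=\delta(2\|k\|+\delta)$ satisfies $8\delta'\le\varepsilon^2$.
By excision there is a projection $p_1\le p_0$ with $\phi(p_1)=1$ such that
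\begin{equation}\label{eq:close}
\bigl\|\widehat{p_1\xi}(\psi)-k\otimes\Omega_\psi\bigr\|<\delta
\end{equation}
holds for $\psi=\phi$.
The left hand side is continuous in $\psi$.
So, by excision again, there is $p\le p_1$ with $\phi(p)=1$ such that \eqref{eq:close} holds for \emph{all} states $\psi$ with $\psi(p)=1$.
Since $\hat\zeta(\phi)=(1\otimes p)\widehat{p_1\xi}(\phi)$, the second estimate of the claim holds.

For $b\in pBp$ and $\psi(p)=1$ we have $\psi(\bra\zeta,b\zeta\ket)=\psi(\bra p_1\xi,bp_1\xi\ket)$.
By \eqref{eq:coefficient} and \eqref{eq:close}, this number differs from $\|k\|^2\psi(b)$ by at most $\delta'\|b\|$.
These $\psi$ exhaust the states of $pBp$, and therefore
\[
\bigl\|\bra\zeta,b\zeta\ket-\|k\|^2b\bigr\|\le2\delta'\|b\|\qquad(b\in pBp).
\]
For a unitary $u\in pBp$ it follows that
\[
\|u\zeta-\zeta u\|^2
=\bigl\|\bra\zeta,\zeta\ket-\bra\zeta,u^*\zeta\ket u-u^*\bra\zeta,u\zeta\ket+u^*\bra\zeta,\zeta\ket u\bigr\|\le8\delta'.
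\]
The Russo--Dye theorem now gives $d_p(\zeta)\le\varepsilon$.

\emph{Step 2: central vectors in corners.}
Let $p\neq0$ be a projection, and let $\zeta\in p\E p$ satisfy $d_p(\zeta)\le\varepsilon$.
By Step~1, there is a non-zero projection $q\le p$ with $d_q(q\zeta q)\le\varepsilon/2$.
Choose $v\in pBp$ with $v^*v=p$ and $vv^*\le q$, and put $\zeta_1:=v^*\zeta v$.
For $b\in pBp$ we have
\[
b\zeta_1-\zeta_1b=v^*\bigl((vbv^*)q\zeta q-q\zeta q(vbv^*)\bigr)v ,
\]
so $d_p(\zeta_1)\le\varepsilon/2$.
Also $\|\zeta_1-\zeta\|=\|v^*(\zeta v-v\zeta)\|\le\varepsilon$.
Iterating, we get a Cauchy sequence.
Its limit $z_0\in p\E p$ satisfies $d_p(z_0)=0$ and $\|z_0-\zeta\|\le2\varepsilon$.

Now take an isometry $s\in B$ with $ss^*\le p$ and put $z:=s^*z_0s$.
Then $z$ commutes with all of $B$.
Since $sp\in pBp$, we also have $zp=s^*z_0sp=z_0$.

\emph{Step 3: the central vectors generate $\E$.}
Let $Z:=\{z\in\E\mid bz=zb\text{ for all }b\in B\}$.
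Inner products of elements of $Z$ are central in $B$, hence scalar.
So $Z$ is a Hilbert space, and multiplication identifies $Z\otimes B$ with the closed sub-bimodule $\F:=[ZB]$ of $\E$.

Fix a pure state $\phi$.
Given $\xi$ and $\varepsilon$, apply Step~1 and then Step~2.
We obtain $z\in Z$ with $\hat z(\phi)=\hat z_0(\phi)$, and hence $\|\hat z(\phi)-k\otimes\Omega_\phi\|\le3\varepsilon$.
As $\xi$ varies, $k$ runs through a dense subset of $\V$.
Since $\widehat{bz}(\phi)=(1\otimes b)\hat z(\phi)$, we conclude that $\F\otimes_B\HC_\phi=\E\otimes_B\HC_\phi$.

This holds for all pure states, so $\F=\E$ (compare~\cite{Pie}).
Indeed, otherwise $[\F\E^*]$ would be a proper closed right ideal of $\K(\E)$.
Its range would then fail to be dense in some irreducible representation of $\K(\E)$, and these representations are the spaces $\E\otimes_B\HC_\phi$.

Thus $\E\cong Z\otimes B$.
Finally, $Z\otimes\HC_\phi\cong\V\otimes\HC_\phi$ as representations of $B$, and $\HC_\phi$ is irreducible, so $Z\cong\V$.
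\end{proof}

We deduce an absorption principle for an arbitrary quantum group.

\begin{cor}\label{cor:absorption}
Let $\tau$ be a natural endomorphism of $\UU_G$, and let $A$ be a unital purely infinite simple $G$-C*-algebra.
Then
\[
\tau_A\otimes_A\rho^G_A\cong\tau_\C\otimes\rho^G_A\cong\rho^G_A\otimes_A\tau_A .
\]
\end{cor}

\begin{proof}
The family $B\mapsto\tau_{B_\triv}$ is a natural endomorphism of the identity functor of $\Cor$.
So $\tau_{A_\triv}\cong\tau_\C\otimes A$ by Theorem~\ref{thm:center}.
Naturality for the two morphisms in Lemma~\ref{lem:regular}(3) gives
$\tau_A\otimes_A\rho^G_A\cong\rho^G_A\otimes_A\tau_{A_\triv}$ and
$\tau_{A_\triv}\otimes_A\rho^G_A\cong\rho^G_A\otimes_A\tau_A$.
\end{proof}

\section{Minimal coactions}\label{sec:minimal}

\begin{defn}
A unital $G$-C*-algebra $(A,\alpha)$ is \emph{minimal} if $(A^G)'\cap A=\C$ and the slices $(\id\otimes\omega)\alpha(a)$, for $a\in A$ and $\omega\in A^*$, generate $L^\infty(G)$.
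\end{defn}

\begin{lem}\label{lem:full}
If $A$ is minimal, then the functor $\RC(G)\to\Bim(A)$, $x\mapsto\rho^x_A$, is fully faithful.
\end{lem}

\begin{proof}
Let $T:\rho^x_A\to\rho^y_A$ be an adjointable bimodule map.
An element $a\in A^G$ acts on both modules by $1\otimes a$.
So the matrix coefficients $\bra\xi\otimes1,T(\zeta\otimes1)\ket\in A$ commute with $A^G$, and they are scalars.
Hence $T=T_0\otimes1$ for some $T_0\in\B(\HC_x,\HC_y)$.
Slicing the relation $T(x\otimes\id)\alpha(a)=(y\otimes\id)\alpha(a)T$ gives $T_0x(m)=y(m)T_0$ for all $m$ in a self-adjoint set generating $L^\infty(G)$.
By normality, $T_0$ intertwines $x$ and $y$.
\end{proof}

The next proposition embeds any coaction into a minimal one.
Its last assertion does not refer to the coaction, and this will allow us to control a coaction of a second quantum group on the same algebra.

\begin{prop}\label{prop:toeplitz}
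Let $D$ be a $G$-C*-algebra, possibly zero.
There is a unital $G$-C*-algebra $A$ which contains $D$ equivariantly and has the following properties.
\begin{enumerate}
\item $A$ is purely infinite and simple.
\item $A$ is minimal, and $A^G$ contains isometries $r_1,r_2,\dots$ with mutually orthogonal ranges whose commutant in $A$ is $\C$.
\item Let $e\in D$ be a projection, and let $t_1,t_2,\dots$ be isometries of $eDe$ with mutually orthogonal ranges.
Then every element of $eAe$ commuting with all $t_j$ lies in $eDe$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(D^+,\alpha^+)$ be obtained from $D$ by adjoining a new invariant unit, and let $\chi:D^+\to\C$ be the invariant character with kernel $D$.
Take a faithful unital representation $\pi_0$ of $D^+$ on $\HC_0$.
By the proof of Lemma~\ref{lem:regular}(3), the Hilbert space $L^2(G)\otimes\HC_0$ with $(\id\otimes\pi_0)\alpha^+$ and $W_{12}^*$ is an equivariant $(D^+,\C)$-correspondence.
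Let $\HC_1$ be its direct sum with the one-dimensional correspondence $\C_\chi$.
Put $\HC:=\HC_1\otimes\ell^2(\mathbb{N})$.
We write $\pi$ for the representations of $D^+$ on $\HC_1$ and $\HC$, which are faithful, and $v$ for the representation of $G$ on $\HC$.

The module $\HC\otimes D^+$ is an equivariant $(D^+,D^+)$-correspondence, and so is its Fock module
\[
\F:=\bigoplus_{n\ge0}\HC^{\otimes n}\otimes D^+ .
\]
For $\xi\in\HC$ let $s_\xi\in\LC(\F)$ be the creation operator $\zeta\mapsto\xi\otimes\zeta$.
We have
\[
s_\xi^*s_\zeta=\bra\xi,\zeta\ket1\quad\text{and}\quad ds_\xi=s_{\pi(d)\xi}\qquad(\xi,\zeta\in\HC,\ d\in D^+).
\]
Let $A\subset\LC(\F)$ be the C*-algebra generated by $D^+$ and $s_\HC:=\{s_\xi\mid\xi\in\HC\}$.

The coaction on $\K(\F)$ extends to an injective $*$-homomorphism $\alpha$ on $\LC(\F)$.
It agrees with $\alpha^+$ on $D^+$, and $\alpha(s_\xi)=(\id\otimes s)(v(1\otimes\xi))$.
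By \eqref{eq:regrep}, the equality $[(C^r_0(G)\otimes1)\alpha(Y)]=[C^r_0(G)\otimes Y]$ holds for $Y=s_\HC$, and it also holds for $Y=s_\HC^*$ and $Y=D^+$.
It then holds for products of these spaces.
Hence $(A,\alpha)$ is a $G$-C*-algebra.

Compression to the summand $n=0$ is a conditional expectation $E:A\to D^+$.
The relations above show that $A$ is the closed span of the words $s_{\xi_1}\cdots s_{\xi_m}ds_{\zeta_n}^*\cdots s_{\zeta_1}^*$.
Consequently
\begin{equation}\label{eq:kernel}
a-E(a)\in[s_\HC A+As_\HC^*]\qquad(a\in A).
\end{equation}
For $\xi\in\HC_1$ put $\xi_j:=\xi\otimes e_j$, where $(e_j)$ is the standard basis of $\ell^2(\mathbb{N})$.
Since $\xi_j\to0$ weakly, \eqref{eq:kernel} implies
\begin{equation}\label{eq:limit}
\lim_{j\to\infty}s_{\xi_j}^*as_{\xi_j}=\bra\xi,\pi(E(a))\xi\ket1\quad\text{in norm}\qquad(a\in A).
\end{equation}

(1) Let $a\in A$ be positive and non-zero.
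The vector $1\in D^+\subset\F$ is cyclic for $A$, so $E(b^*ab)\neq0$ for some $b\in A$.
By \eqref{eq:limit} and the faithfulness of $\pi$, the element $(bs_{\xi_j})^*a(bs_{\xi_j})$ is invertible for suitable $\xi$ and $j$.
Since $A\neq\C$, it is purely infinite and simple.

(2) Let $\xi$ be a unit vector of $\C_\chi$ and put $r_j:=s_{\xi_j}$.
These are invariant isometries with orthogonal ranges.
If $a$ commutes with them, then $a=r_j^*ar_j$ is a scalar by \eqref{eq:limit}.
Moreover, the slices of $\alpha(s_\xi)$ for $\xi\in\HC$ by the functionals $\chi E(s_\zeta^*\,\cdot\,)$ are the matrix coefficients of $v$.
They include those of $W^*$, so they generate $L^\infty(G)$.

(3) Let $a\in eAe$ commute with all $t_j$.
Then so do $E(a)\in eDe$ and $b:=a-E(a)$, and hence $b=t_j^*bt_j$.
For $\xi\in\HC$ we have $\|t_j^*s_\xi\|=\|\pi(t_j)^*\xi\|\to0$, because the $t_j$ have orthogonal ranges.
So $t_j^*bt_j\to0$ by \eqref{eq:kernel}, and $b=0$.
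\end{proof}

\section{Reconstruction}\label{sec:main}

\subsection{The general case}

\begin{thm}\label{thm:main}
For regular locally compact quantum groups $G$ and $H$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is an equivalence $\Cor^G\to\Cor^H$ over $\Cor$.
\item[(b)] There is a unitary tensor equivalence $\RC(G)\to\RC(H)$.
\item[(c)] $G$ and $H$ are twists of each other.
\end{enumerate}
\end{thm}

An equivalence over $\Cor$ has no evident reason to preserve minimality.
The next lemma shows that it does so for at least one object.

\begin{lem}\label{lem:common}
Let $(\Phi,\eta):\Cor^G\to\Cor^H$ be an equivalence over $\Cor$.
There are a minimal $G$-C*-algebra $A$ and a minimal $H$-C*-algebra $A'$, both purely infinite and simple, such that $A'\cong\Phi(A)$ in $\Cor^H$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:toeplitz} to $H$ and the zero algebra.
We get a simple minimal $H$-C*-algebra $D'$ with invariant isometries $t_j$ that have orthogonal ranges and trivial commutant in $D'$.
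Choose a $G$-C*-algebra $D$ and an isomorphism $D'\cong\Phi(D)$ in $\Cor^H$.
Together with $\eta_D$, this isomorphism gives a $(D',D)$-imprimitivity bimodule.
As $D'$ is unital, the bimodule has the form $eD^n$ for a projection $e\in M_n(D)$.
Replacing $D$ by the isomorphic object $M_n(D)$ of $\Cor^G$, we may assume that the bimodule is $eD$ with $e\in D$, and that $D'=eDe$ as a C*-algebra.

Let $A\supset D$ be given by Proposition~\ref{prop:toeplitz} for $G$.
The right ideal $[DA]$ is an equivariant $(D,A)$-correspondence.
Let $\Y$ be an $H$-equivariant correspondence representing the composite
\[
D'\cong\Phi(D)\xrightarrow{\Phi([DA])}\Phi(A).
\]
By the naturality of $\eta$, the tensor product of $\Y$ with the imprimitivity bimodule $\eta_A$ is isomorphic to $eD\otimes_D[DA]=eA$.
So the $H$-C*-algebra $A':=\K(\Y)$ is isomorphic to $eAe$ as a C*-algebra.
Under this isomorphism, the equivariant left action $D'\to A'$ becomes the inclusion $eDe\subset eAe$.
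In particular $A'$ is unital, purely infinite and simple.
Since $\Phi(A)$ is simple, $\Y$ is full, and hence $A'\cong\Phi(A)$ in $\Cor^H$.

The isometries $t_j$ lie in $(A')^H$.
By Proposition~\ref{prop:toeplitz}(3), their commutant in $A'$ is contained in $D'$, so it is $\C$.
The slices of the coaction on $A'$ include those of the coaction on $D'$, so they generate $L^\infty(H)$.
Thus $A'$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (b)$\Rightarrow$(c) is Lemma~\ref{lem:linking}, and (c)$\Rightarrow$(a) is Proposition~\ref{prop:twisting}.
We prove (a)$\Rightarrow$(b).

Take $A$ and $A'$ as in Lemma~\ref{lem:common}.
The isomorphism $A'\cong\Phi(A)$ and $\eta_A$ give an $(A',A)$-imprimitivity bimodule, by which we identify $\Bim(A')$ with $\Bim(A)$.
For $y\in\RC(H)$ let $\sigma^y\in\Bim(A)$ correspond to $\rho^y_{A'}$.
By Lemmas~\ref{lem:regular} and~\ref{lem:full}, we have two fully faithful unitary tensor functors
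\[
\RC(G)\longrightarrow\Bim(A)\longleftarrow\RC(H),\qquad x\mapsto\rho^x_A,\quad y\mapsto\sigma^y .
\]
It suffices to show that they have the same essential image.

Put $\rho:=\rho^G_A$ and $\sigma:=\sigma^{\lambda_H}$.
Through $(\Phi,\eta)$, we may regard $\rho^H$ as a natural endomorphism of $\UU_G$, whose value at $A$ is $\sigma$.
Likewise $\rho^G$ is a natural endomorphism of $\UU_H$, whose value at $A'$ corresponds to $\rho$.
Apply Corollary~\ref{cor:absorption} once to $G$ and $A$, and once to $H$ and $A'$.
We get Hilbert spaces $\V$ and $\V'$ with
\begin{equation}\label{eq:quasi}
\V\otimes\rho\;\cong\;\sigma\otimes_A\rho\;\cong\;\V'\otimes\sigma\quad\text{in }\Bim(A).
\end{equation}
The middle term is non-zero, so $\V$ and $\V'$ are non-zero.

Every $x\in\RC(G)$ is contained in a multiple of $\V\otimes\lambda_G$.
By \eqref{eq:quasi}, $\rho^x_A$ is therefore isomorphic to the range of a projection in $\End(\sigma^{y_0})$, where $y_0$ is a multiple of $\lambda_H$.
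By fullness this projection comes from $\End(y_0)$.
Hence $\rho^x_A\cong\sigma^y$ for a subrepresentation $y$ of $y_0$.
The same argument applies with $G$ and $H$ interchanged.
\end{proof}

\begin{cor}\label{cor:special}
\leavevmode
\begin{enumerate}
\item Two locally compact groups $G$ and $H$ are isomorphic if and only if $\Cor^G$ and $\Cor^H$ are equivalent over $\Cor$.
\item Two compact quantum groups $K$ and $L$ are monoidally equivalent if and only if $\Cor^{\widehat K}$ and $\Cor^{\widehat L}$ are equivalent over $\Cor$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Suppose that the categories are equivalent over $\Cor$, and let $(Q,\Delta)$ be as in Definition~\ref{def:twist}.
The projections $e_G$ and $e_H$ are abelian and have the same central support.
So there is $t\in Q$ with $t^*t=e_G$ and $tt^*=e_H$, and $\Ad t$ maps $L^\infty(G)$ onto $L^\infty(H)$.
The unitary $(t\otimes t)^*\Delta(t)$ lies in the commutative algebra $L^\infty(G)\barotimes L^\infty(G)$.
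Hence $\Ad t$ intertwines the comultiplications, and $G\cong H$.
The converse is clear.

(2) The category $\RC(\widehat K)$ consists of the direct sums of finite dimensional unitary representations of $K$.
The finite dimensional ones are the objects with a finite dimensional endomorphism algebra.
So condition (b) for $\widehat K$ and $\widehat L$ says that $K$ and $L$ are monoidally equivalent.
\end{proof}

\begin{eg}
For $0<q\le1$, the category $\Cor^{\widehat{SU_q(2)}}$ with its forgetful functor determines $q$, because the quantum dimension $q+q^{-1}$ is a monoidal invariant.
In the other direction, Theorem~\ref{thm:main} shows that the two quantum groups in~\cite[Corollary~7.5]{Kit} are necessarily twists of each other.
\end{eg}

\subsection{The pointed case}

The equivalence associated with a twist sends $\C$ to an algebra of compact operators with a projective representation (see Appendix~\ref{sec:appendix}).
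We now show that the position of the object $\C$ is all that $\Cor^G$ forgets.

\begin{thm}\label{thm:pointed}
Regular locally compact quantum groups $G$ and $H$ are isomorphic if and only if there is an equivalence $\Phi:\Cor^G\to\Cor^H$ over $\Cor$ with $\Phi(\C)\cong\C$ in $\Cor^H$.
\end{thm}

\begin{proof}
Only the ``if'' part needs a proof.
We are free to replace the value of $\Phi$ at any object by an isomorphic object, adjusting $\eta$ accordingly.
So we assume $\Phi(\C)=\C$.
Take $(A,\alpha)$ and $A'$ as in Lemma~\ref{lem:common}, and let $B:=A^G$ with the trivial coaction.

For a unital algebra $C$ with a coaction, let $\iota_C:\C\to C$ be the morphism given by the module $C$.
Let $C$ be $A$ or $B$.
Then $\Phi(\iota_C)$ is an equivariant Hilbert $\Phi(C)$-module $\Y$ whose tensor product with $\eta_C$ is the Hilbert module $C$.
So $\Y$ is full and $\K(\Y)\cong C$.
Replacing $\Phi(C)$ by $\K(\Y)$, we may assume that $\Phi(C)$ is the algebra $C$ itself with some $H$-coaction $\delta_C$, that $\eta_C$ is the identity, and that $\Phi(\iota_C)=\iota_C$.

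We claim that $\delta_B$ is trivial.
For a set $I$, the algebra $c_0(I)_\triv$ is both the product and the coproduct of $I$ copies of $\C$ in $\Cor^G$.
The composite $\C\to c_0(I)\to\C$ of the diagonal and the codiagonal is the trivial representation on $\ell^2(I)$.
Equivalences preserve products, coproducts and zero morphisms.
Hence $\Phi$ sends trivial representations of $G$ to trivial representations of $H$.

Now regard a faithful unital representation $\pi$ of $B$ as a morphism $B\to\C$ of $\Cor^G$, with $G$ acting trivially.
Then $\Phi(\pi)$ consists of $\pi$ and a representation $v$ of $H$ such that $(\id\otimes\pi)\delta_B(b)=v(1\otimes\pi(b))v^*$.
The representation $v$ is the morphism $\Phi(\pi)\circ\iota_B=\Phi(\pi\circ\iota_B)$, so $v=1$.
Since $\pi$ is faithful, the claim follows.

Let $f:B\to A$ be the inclusion.
Since $\Phi(f)\circ\iota_B=\iota_A$, the equivariant Hilbert module underlying $\Phi(f)$ is $(A,\delta_A)$.
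Hence $\Phi(f)$ is given by a unital equivariant $*$-homomorphism $(B,\delta_B)\to(A,\delta_A)$, and this homomorphism is unitarily equivalent to $f$.
After conjugating $\delta_A$ by an inner automorphism, we may therefore assume that $\Phi(A)=(A,\delta)$, that $\eta_A$ is the identity, and that $\delta(b)=1\otimes b$ for all $b\in A^G$.

The correspondence $\sigma$ in \eqref{eq:quasi} is now $L^2(H)\otimes A$ with the left action $\delta$.
An element $b\in A^G$ acts on both ends of \eqref{eq:quasi} by $1\otimes b$.
As in the proof of Lemma~\ref{lem:full}, a unitary implementing \eqref{eq:quasi} has the form $w\otimes1$, with $w:\V\otimes L^2(G)\to\V'\otimes L^2(H)$.
Thus
\begin{equation}\label{eq:conjugate}
(w\otimes1)(1\otimes\alpha(a))(w^*\otimes1)=1\otimes\delta(a)\qquad(a\in A).
\end{equation}
The slices of $\alpha$ generate $L^\infty(G)$ by minimality.
Since $(A,\delta)\cong A'$ in $\Cor^H$, Lemmas~\ref{lem:regular}(2) and~\ref{lem:full} give $\End(\sigma)=L^\infty(H)'\otimes1$.
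An operator $T$ commuting with the slices of $\delta$ has $T\otimes1\in\End(\sigma)$, so these slices generate $L^\infty(H)$.

By \eqref{eq:conjugate}, the formula $w(1\otimes m)w^*=1\otimes\theta(m)$ therefore defines a $*$-isomorphism $\theta:L^\infty(G)\to L^\infty(H)$ with $(\theta\otimes\id)\alpha=\delta$.
We compute
\[
(\Delta_H\theta\otimes\id)\alpha=(\id\otimes\delta)\delta=(\theta\otimes\theta\otimes\id)(\id\otimes\alpha)\alpha=\bigl((\theta\otimes\theta)\Delta_G\otimes\id\bigr)\alpha .
\]
Slicing the last leg gives $\Delta_H\theta=(\theta\otimes\theta)\Delta_G$.
\end{proof}

\section{Example: Kasparov categories of simply connected compact Lie groups}\label{sec:kk}

In this section all C*-algebras are separable, and $\UU_G$ denotes the forgetful functor $\KK^G\to\KK$.
By Corollary~\ref{cor:special}, $\Cor^G$ distinguishes all compact Lie groups.
For $\KK^G$ we have the following.

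\begin{thm}\label{thm:kk}
Let $G$ and $H$ be simply connected compact Lie groups.
Then $\KK^G$ and $\KK^H$ are equivalent over $\KK$ if and only if $G$ and $H$ have the same rank.
In that case the equivalence can be chosen to be triangulated.
\end{thm}

We recall what we need about a simply connected compact Lie group $L$ of rank $r$.
The category $\KK^L$ is tensor triangulated and has countable direct sums.
Restriction, inflation and crossed product functors are triangulated and preserve these sums~\cite{MN1}.
We also use the following facts.
\begin{itemize}
\item The ring $\KK^L(\C,\C)=R(L)$ is a polynomial ring on $r$ generators of dimension zero, namely the fundamental representations minus their dimensions, and $K_1^L(\C)=0$.
The group $K^*(L)$ is free abelian of rank $2^r$~\cite{Hod}.
\item (Green--Julg) Let $D$ have the trivial action, and let $e_D:D\to L\ltimes D=C^*(L)\otimes D$ be given by the projection of the trivial representation.
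Then $g\mapsto(L\ltimes g)\circ e_D$ is an isomorphism $\KK^L(D,A)\to\KK(D,L\ltimes A)$.
\item (Meyer--Nest~\cite{MN2}) The algebras with trivial action generate $\KK^L$ as a localizing subcategory.
\end{itemize}
The last two facts and the universal coefficient theorem have the following consequence.
\begin{itemize}
\item[($*$)] If $L\ltimes A$ and $L\ltimes B$ belong to the bootstrap class, then a morphism in $\KK^L(A,B)$ is invertible as soon as it induces an isomorphism on $K_*^L$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:kk}]
The functor $\UU_G$ has the right adjoint $D\mapsto C(G)\otimes D$.
An equivalence over $\KK$ identifies the right adjoints of $\UU_G$ and $\UU_H$.
So $C(G)$ and $C(H)$ are $\KK$-equivalent, and the ranks agree.

Conversely, write $R(G)=\Z[x_1,\dots,x_r]$ and $R(H)=\Z[y_1,\dots,y_r]$ with generators of dimension zero.
Put $L:=G\times H$ and $f_i:=x_i-y_i\in R(L)$.
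Complete $f_i:\C\to\C$ to an exact triangle in $\KK^L$ with next arrow $\C\to C_i$.
Let $\iota:\C\to X:=C_1\otimes\dots\otimes C_r$ be the tensor product of these arrows.
The object $X$ lies in the triangulated subcategory generated by $\C$.
Since $f_1,\dots,f_r$ is a regular sequence, the long exact sequences show that $K_1^L(X)=0$ and that $\iota$ induces
\[
K_0^L(X)\cong R(L)/(f_1,\dots,f_r).
\]
Both $R(G)$ and $R(H)$ map isomorphically onto this quotient.
We define
\[
\Phi:\KK^G\to\KK^H,\qquad\Phi(A):=G\ltimes(A\otimes X),
\]
where $H$ acts through $X$.
This functor is triangulated and preserves countable direct sums.
If $G$ acts trivially on $D$, then $\Phi(D)=D\otimes\Phi(\C)$.

Consider the natural morphisms $\theta_A:=G\ltimes(\id_A\otimes\iota)\in\KK^H(G\ltimes A,\Phi(A))$, where $H$ acts trivially on $G\ltimes A$.
Let $\nu_A\in\KK(G\ltimes A,H\ltimes\Phi(A))$ correspond to $\theta_A$ under the Green--Julg isomorphism.
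On $K$-theory, $\nu_\C$ is the isomorphism $R(G)\to K_0^L(X)$.
Its source and target belong to the bootstrap class, so $\nu_\C$ is invertible.
Hence $\nu_D=\id_D\otimes\nu_\C$ is invertible for every $D$ with trivial action.
By the theorem of Meyer--Nest, $\nu_A$ is invertible for all $A$.

Similarly, $j:=\theta_\C\circ e_\C\in\KK^H(\C,\Phi(\C))$ induces the isomorphism $R(H)\to K_0^L(X)$, so it is invertible by ($*$).
Therefore $\theta_D\circ e_D=\id_D\otimes j$ is an isomorphism $D\to\Phi(D)$ for every $D$ with trivial action.

For such a $D$ and $g\in\KK^G(D,A)$, the naturality of $\theta$ gives
\[
\Phi(g)\circ(\id_D\otimes j)=\theta_A\circ(G\ltimes g)\circ e_D .
\]
Under the Green--Julg isomorphism for $H$, the right hand side corresponds to $\nu_A\circ(G\ltimes g)\circ e_D$.
As $\nu_A$ is invertible, $\Phi$ is bijective on $\KK^G(D,A)$.
For fixed $A$, the objects $B$ such that $\Phi$ is bijective on $\KK^G_*(B,A)$ form a localizing subcategory.
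Hence $\Phi$ is fully faithful.
Its essential image is then a localizing subcategory containing all algebras with trivial action, so $\Phi$ is an equivalence.

It remains to compare the forgetful functors.
On restriction to $G$, the element $f_i$ becomes $x_i$.
So $K_*^G(X)\cong R(G)/(x_1,\dots,x_r)=\Z$, with generator $\iota$.
For a finite dimensional representation $\V$ of $G$, the equivariant $C(G)$-bimodule $\V\otimes C(G)$ is a direct sum of $\dim\V$ copies of $C(G)$.
Hence each $x_i$ acts as zero on the object $C(G)$ of $\KK^G$.
It follows that every morphism $C_1\otimes\dots\otimes C_{i-1}\to C(G)$ in $\KK^G$ is annihilated by $x_i$, and so it extends to $C_1\otimes\dots\otimes C_i$.
Starting from the unit $\C\to C(G)$, we obtain a morphism $X\to C(G)$ which is an isomorphism on $K_*^G$.
By ($*$), it is invertible in $\KK^G$.
Therefore
\[
\UU_H\Phi(A)\cong G\ltimes(A\otimes C(G))\cong\K(L^2(G))\otimes A\cong\UU_G(A),
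\]
naturally in $A$.
\end{proof}

\begin{eg}
The groups $SU(2)\times SU(2)$, $SU(3)$, $Sp(2)$ and $G_2$ have dimensions $6$, $8$, $10$ and $14$.
Their Kasparov categories are all equivalent over $\KK$, and the equivalences constructed above preserve $\C$.
So neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:pointed} holds with $\KK$ in place of $\Cor$.
\end{eg}

\appendix
\section{Twisting of coactions}\label{sec:appendix}

The result of this appendix is essentially known, since it is dual to the equivalence of Baaj--Crespo~\cite{BC}.
We give a direct proof because we need the compatibility with correspondences and with the forgetful functors.
The projective representations used below come from~\cite{DC1,DC2}.

\begin{prop}\label{prop:twisting}
If regular locally compact quantum groups $G$ and $H$ are twists of each other, then there is an equivalence $\Cor^G\to\Cor^H$ over $\Cor$.
\end{prop}

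\begin{proof}
Let $(Q,\Delta)$ be as in Definition~\ref{def:twist}, and put $X:=e_HQe_G$.
Extend the standard representation of $L^\infty(G)$ to a faithful normal representation of $Q$ on $L^2(G)\oplus\HC$, where $\HC=[XL^2(G)]$.
Write $W=W^G$.
For $s,t\in X$ we have $W\Delta(s^*t)W^*=1\otimes s^*t$.
So there is an isometry $u:L^2(G)\otimes\HC\to\HC\otimes\HC$ with
\[
u(1\otimes t)=\Delta(t)W^*\qquad(t\in X).
\]
It is surjective because $[XX^*]$ is weakly dense in $L^\infty(H)$ and $\Delta_H$ is unital.
It commutes with $Q'$ on the first leg, so $u\in X\barotimes\B(\HC)$.
For $t\in X$, both $(\Delta\otimes\id)(u)t_3$ and $u_{23}u_{13}t_3$ equal $(\Delta\otimes\id)\Delta(t)W_{23}^*W_{13}^*$.
Hence $(\Delta\otimes\id)u=u_{23}u_{13}$.

By symmetry, there are a Hilbert space $\HC'$ and a unitary $u'\in X^*\barotimes\B(\HC')$ with $(\Delta\otimes\id)u'=u'_{23}u'_{13}$.
Then $v:=u'_{12}u_{13}$ is a representation of $G$ on $\HC'\otimes\HC$.
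By \eqref{eq:regrep},
\[
\bigl[\K(L^2(G))_1u'_{12}\K(\HC')_2u_{13}\K(\HC)_3\bigr]=\K(L^2(G))\otimes\K(\HC')\otimes\K(\HC).
\]
We slice the second leg by all normal functionals.
Since $u'$ is unitary, the products $k(\id\otimes\omega)(u')$ with $k\in\K(L^2(G))$ span a dense subspace of $\K(\HC,L^2(G))$.
After multiplying from the left by $\K(L^2(G),\HC)$, we obtain
\begin{equation}\label{eq:regproj}
\bigl[\K(\HC)_1u\,\K(\HC)_2\bigr]=\K(L^2(G),\HC)\otimes\K(\HC).
\end{equation}

For a $G$-C*-algebra $(A,\alpha)$, put $B:=\K(\HC)\otimes A$ and
\[
\gamma(b):=u_{12}(\id\otimes\alpha)(b)_{213}u_{12}^*\in\M(\K(\HC)\otimes B)\qquad(b\in B).
\]
This is an injective non-degenerate $*$-homomorphism whose first leg lies in $L^\infty(H)$, and $(\id\otimes\gamma)\gamma=(\Delta_H\otimes\id)\gamma$.
By \eqref{eq:regproj} and the continuity of $\alpha$,
\[
\bigl[(\omega\otimes\id)\gamma(B)\bigm|\omega\in L^\infty(H)_*\bigr]=B .
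\]
We now represent the first leg on $L^2(H)$ and argue as in~\cite[Proposition~5.8]{BSV}.
Write $C:=C^r_0(H)$, $\K:=\K(L^2(H))$ and $V:=V^H$, and let $\omega$ run through the normal functionals.
Using $V\in\M(\K\otimes C)$ and then \eqref{eq:regV} for $H$, we get
\begin{align*}
[\gamma(B)(C\otimes1)]
&=\bigl[(\omega\otimes\id\otimes\id)\bigl(\K_1V_{12}\gamma(B)_{13}V_{12}^*\K_1C_2\bigr)\bigr]\\
&=\bigl[(\omega\otimes\id\otimes\id)\bigl(\K_1V_{12}C_2\gamma(B)_{13}\K_1\bigr)\bigr]=C\otimes B .
\end{align*}
So $\Phi(A):=(B,\gamma)$ is an $H$-C*-algebra.

Applying this construction to linking algebras, we turn an equivariant correspondence $\E$ into an equivariant correspondence $\Phi(\E):=\K(\HC)\otimes\E$.
Its coaction is given by the same formula as $\gamma$, so it is compatible with inner tensor products.
Thus $\Phi$ is a functor, and the imprimitivity bimodules $\HC\otimes A$ give a natural isomorphism $\UU_H\Phi\cong\UU_G$.

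In the same way $u'$ defines a functor $\Phi':\Cor^H\to\Cor^G$.
The algebra $\Phi'\Phi(A)$ is $\K(\HC'\otimes\HC)\otimes A$ with the coaction given by $v$ and $\alpha$.
So the equivariant imprimitivity bimodules $\HC'\otimes\HC\otimes A$ give a natural isomorphism $\Phi'\Phi\cong\id$.
By symmetry $\Phi\Phi'\cong\id$.
\end{proof}

\end{document}
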